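\documentclass[11pt,reqno]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\e}{\mathrm e}

\title[Full RSB via a Hardy inequality]{Full replica symmetry breaking in the Sherrington--Kirkpatrick model via a Hardy inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Lopatto's theorem that, without external field and
for all $\beta>1$, the Parisi measure of the Sherrington--Kirkpatrick model
has support $[0,q_\beta]$ and consists of a smooth density and an atom at
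$q_\beta$. Gaps are ruled out by the strict convexity of the derivative of the
self-consistency function, which we deduce from a weighted Hardy inequality.
The inequality needs only two monotonicity properties. One follows from a
coupling and the other from the sign of a covariance. No maximum principle is
used, nor any shape inequality involving more than three derivatives of the
Parisi solution.
\end{abstract}

\maketitle

\section{Introduction}

The Sherrington--Kirkpatrick (SK) model at inverse temperature $\beta>0$ has
the Hamiltonian
\[
 H_N^\beta(\sigma)=\frac{\beta}{\sqrt{2N}}\sum_{i,j=1}^Ng_{ij}\sigma_i\sigma_j,
 \qquad \sigma\in\{-1,1\}^N,
\]
with i.i.d.\ standard normal couplings $g_{ij}$. By the work of Guerra
\cite{Guerra} and Talagrand \cite{Talagrand}, its free energy converges to the
minimum, over probability measures $\mu$ on $[0,1]$, of
\[
 \mathcal P_\beta(\mu)=\log2+u_\mu(0,0)-\frac{\beta^2}2\int_0^1s\,\mu([0,s])\dd s.
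\]
Here $u_\mu$ solves the Parisi equation
\[
 \partial_su_\mu+\frac{\beta^2}2\bigl(\partial_x^2u_\mu+\mu([0,s])(\partial_xu_\mu)^2\bigr)=0,
 \qquad u_\mu(1,x)=\log\cosh x.
\]
Exactly one measure attains the minimum \cite{ACunique}. It is called the
Parisi measure and is written $\mu_\beta$.

At high temperature $\mu_\beta=\delta_0$ \cite{ALR}, while for $\beta>1$ it is
not a point mass \cite{Toninelli}. Parisi's theory \cite{Parisi} predicts that
its support then contains an interval. Auffinger and Chen \cite{AC} showed that
the support contains the origin and that $\mu_\beta$ is smooth inside any
interval of the support. Auffinger, Chen, and Zeng \cite{ACZ} showed that the
number of support points is unbounded as $\beta\to\infty$. The prediction was
confirmed by Zhou \cite{Zhou} for $\beta$ slightly above $1$, and by Lopatto
\cite{Lopatto} for all $\beta>1$. Later work treats zero temperature
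\cite{ChenHB,OpenAI} and positive external field \cite{LopattoField}.

The purpose of this paper is to give a simpler proof of the main theorem of
\cite{Lopatto}.

\begin{theorem}[Lopatto]\label{thm:main}
Let $\beta>1$. There are $q_\beta,c_\beta\in(0,1)$ and a nonnegative
$\rho_\beta\in C^\infty([0,q_\beta])$ such that $\supp\mu_\beta=[0,q_\beta]$ and
\[
 \mu_\beta(\mathrm ds)=\rho_\beta(s)\mathbf 1_{[0,q_\beta)}(s)\dd s
 +c_\beta\,\delta_{q_\beta}(\mathrm ds).
\]
\end{theorem}

Smoothness on the closed interval means that all derivatives have continuous
extensions to both endpoints. We also recover the estimate of \cite{Lopatto} for
the atom.

\begin{theorem}[Lopatto]\label{thm:atom}
For $\beta>1$, the number $m_\beta=1-c_\beta$ obeys
\[
 m_\beta\Bigl(4-m_\beta+\frac1{\beta^2q_\beta}\Bigr)\le2.
\]
In particular, $c_\beta>\max\{\sqrt2-1,\,1-2\beta^2q_\beta\}$.
\end{theorem}

From the spin glass literature we quote only the regularity of $u_\mu$ and the
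optimality conditions for $\mu_\beta$ (Propositions~\ref{prop:regularity}
and~\ref{prop:optimality}). Everything else is proved below.

\subsection{Outline of the proof}

We use the time $t=\beta^2s$. Let $u$ be the Parisi solution, $X$ the optimal
diffusion \eqref{eq:diffusion}, and $\Gamma(t)=\E\,u_x(t,X_t)^2$ the
self-consistency function.

\medskip\noindent\emph{Step 1: Reduction to convexity.}
On a gap in the support, optimality forces $\Gamma'$ to have mean
$\beta^{-2}$ and to be at most $\beta^{-2}$ at both ends. A strictly convex
function cannot do this. If $m$ is the mass to the left of the gap, then
$\Gamma'''$ equals
\[
 J=\E\bigl[u_{xxxx}^2-12m\,u_{xx}u_{xxx}^2+6m^2u_{xx}^4\bigr](t,X_t).
\]
We show that $J>0$ for every measure and at every positive time.

\medskip\noindent\emph{Step 2: Two monotonicity properties.}
Write the density of $X_t$ as $\e^{mu}\phi$, and let $w=-\phi'/\phi$. We prove
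that
\begin{equation}\label{eq:two}
 u_{xx}+mu_x^2\quad\text{and}\quad\frac wx
 \qquad\text{are nonincreasing in }x>0.
\end{equation}
The first function is, up to a constant, minus an average of future values of
$u_x^2$, and a coupling shows that this average increases with the starting
point. The second property says that $\phi$ is log-convex in $x^2$, and such
functions are stable under products and Gaussian convolution.

\medskip\noindent\emph{Step 3: A Hardy inequality.}
Integrating by parts and completing one square, we bound $\E u_{xxxx}^2$ from
below in terms of derivatives of order at most three
(Lemma~\ref{lem:hardy}). The positivity of $J$ then reduces to that of an
explicit function of two real variables (Lemma~\ref{lem:Theta}).

\medskip\noindent\emph{Step 4: The density and the atom.}
When there are no gaps, $\Gamma''$ vanishes on the support. This expresses the
distribution function as a ratio of two moments, from which its smoothness and
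the atom bound follow.

\medskip
The use of $\Gamma$ to exclude gaps and the factorization $\e^{mu}\phi$ come
from earlier work \cite{Zhou,Lopatto}, and Step~4 follows \cite{AC,Lopatto}. The
difference lies in the proof that $J>0$. In \cite{Lopatto} this is shown at
zeros of $\Gamma''$, through a covariance identity and five shape inequalities.
These involve up to five derivatives of $u$. They are propagated by the maximum
principle for atomic measures, after a priori estimates on derivative ratios, and
are then extended by approximation. The second proof, in \cite{LopattoField},
also covers positive field but requires a long case analysis.

The closest precedent for our argument is the zero-temperature paper
\cite{OpenAI}, where the unconditional convexity of $\Gamma'$ first appears. It
is proved there by adding an exact derivative to the integrand of $J$ and
checking a rational polynomial identity. We share that general plan. The proof
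in \cite{OpenAI} uses a fourth-order inequality for $u$, the concavity of $w$,
and the monotonicity of $w/u_x$, established by parabolic comparison and tail
asymptotics for step coefficients. None of these is needed here.

The two properties in \eqref{eq:two} are not new. Both follow from the stronger
inequalities of \cite{Lopatto}, and the second appears in
\cite{LopattoField}, along with a Brownian bridge representation of $\phi$.
What we add is Lemma~\ref{lem:hardy}, which shows that they suffice, together
with direct proofs of them that require no approximation of $u$ or $X$. The
integration by parts in Lemma~\ref{lem:hardy} combines the classical ground state
substitution with a cubic term of the kind used for thin-film equations
\cite{Bernis} and for derivatives of entropy along the heat flow
\cite{ChengGeng}.

\subsection{Organization}
Section~\ref{s:prelim} fixes notation and states the quoted results. The two
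parts of \eqref{eq:two} are the subject of Sections~\ref{s:backward}
and~\ref{s:forward}. Section~\ref{s:convexity} proves that $J>0$, and
Section~\ref{s:proof} deduces the theorems.

\section{Preliminaries}\label{s:prelim}

Until Section~\ref{s:proof}, $\mu$ is an arbitrary probability measure on
$[0,1]$. Put $T=\beta^2$, let $\nu$ be the image of $\mu$ under $s\mapsto Ts$,
and set
\[
 \alpha(t)=\nu([0,t]),\qquad u(t,x)=u_\mu(t/T,x),\qquad 0\le t\le T.
\]
The centered Gaussian density of variance $t$ is denoted by $g_t$.

\subsection{The Parisi equation}
The following facts are in \cite[Propositions~1, 2, and~5]{AC}; see also
\cite{JT16}.

\begin{proposition}\label{prop:regularity}
The function $u$ is continuous, and it is even and smooth in $x$. For each
$j\ge1$, the derivative $\partial_x^ju$ is bounded and continuous on
$[0,T]\times\R$. Moreover $|u_x|\le1$, $u_{xx}>0$, and
\begin{equation}\label{eq:pde}
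 u(t,x)=\log\cosh x+\frac12\int_t^T\bigl(u_{xx}+\alpha u_x^2\bigr)(r,x)\dd r.
\end{equation}
\end{proposition}

In particular $u\ge0$, and $u_x(t,\cdot)$ is odd and strictly increasing.

\subsection{The optimal diffusion}
Let $W$ be a standard Brownian motion, and let $X$ solve
\begin{equation}\label{eq:diffusion}
 \mathrm dX_t=\alpha(t)u_x(t,X_t)\dd t+\mathrm dW_t,\qquad X_0=0.
\end{equation}
The drift is bounded, odd, and Lipschitz in $x$, so there is a unique strong
solution from any starting point.

It\^o's formula applies to $u$ and to each $\partial_x^ju$. Indeed, it applies
to their averages over $[t,t+\varepsilon]$, and the time derivatives of these
averages converge boundedly and pointwise as $\varepsilon\downarrow0$, by
\eqref{eq:pde} and the right continuity of $\alpha$. For
$U_j(t)=\partial_x^ju(t,X_t)$ with $j\ge1$, it gives
\begin{equation}\label{eq:ito}
 \mathrm dU_j=-\frac\alpha2\sum_{k=1}^{j-1}\binom jkU_{k+1}U_{j-k+1}\dd t+U_{j+1}\dd W.
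\end{equation}
Writing $M,C,D,A$ for $U_1,\dots,U_4$, the first three cases are
\begin{equation}\label{eq:MCD}
 \mathrm dM=C\dd W,\qquad
 \mathrm dC=-\alpha C^2\dd t+D\dd W,\qquad
 \mathrm dD=-3\alpha CD\dd t+A\dd W.
\end{equation}

\subsection{Moment identities}
By a \emph{moment} we mean a function $e(t)=\E P(U_1(t),\dots,U_n(t))$, where
$P$ is a polynomial. Since the $U_j$ are bounded and continuous, every moment is
continuous on $[0,T]$. By \eqref{eq:ito} and It\^o's formula, for every moment
$e$ there are moments $e_0,e_1$ with
\begin{equation}\label{eq:closure}
 e(t)=e(0)+\int_0^t(e_0+\alpha e_1)\dd r.
\end{equation}
Consider the moments $\Gamma=\E M^2$, $\mathcal A=\E D^2$, and
$\mathcal B=\E C^3>0$. From \eqref{eq:MCD} we get $\Gamma\in C^1([0,T])$ with
$\Gamma(0)=0$ and $\Gamma'=\E C^2$. We also get, in the integrated sense of
\eqref{eq:closure},
\begin{equation}\label{eq:moments}
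 \Gamma''=\mathcal A-2\alpha\mathcal B,\qquad
 \mathcal A'=\E[A^2-6\alpha CD^2],\qquad
 \mathcal B'=3\,\E[CD^2-\alpha C^4].
\end{equation}
For $0<t\le T$, define
\begin{equation}\label{eq:J}
 J(t)=\E\bigl[A_t^2-12mC_tD_t^2+6m^2C_t^4\bigr],\qquad m=\nu([0,t)).
\end{equation}
Then $J=\mathcal A'-2\alpha\mathcal B'$ at the continuity points of $\alpha$ in
$(0,T)$. On an open interval where $\alpha$ is constant, $\Gamma$ is therefore
$C^3$ and $\Gamma'''=J$.

\subsection{Optimality conditions}
The next statement is \cite[Theorem~5]{AC}, for the covariance
$\xi(q)=\beta^2q^2/2$ and in our time scale; see also
\cite[Proposition~1.1]{JT17}.

\begin{proposition}\label{prop:optimality}
If $\mu=\mu_\beta$, then $\Gamma(t)=t/T$ and $\Gamma'(t)\le1/T$ for all
$t\in\supp\nu$.
\end{proposition}

\section{The backward inequality}\label{s:backward}

This section proves the first half of \eqref{eq:two}.

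\begin{proposition}\label{prop:backward}
For $t\in[0,T]$ and $x\ge0$, we have
$u_{xxx}\le-2\alpha(t)u_xu_{xx}$. In particular, $u_x(t,\cdot)$ is concave on
$[0,\infty)$.
\end{proposition}

\begin{proof}
Start the diffusion from $x$ at time $t$, and write $\E_{t,x}$ for the
expectation. By \eqref{eq:MCD}, the process $C+\alpha M^2$ is the sum of a
martingale and $\int M^2\dd\alpha$. At time $T$ it equals $1$, because
$\alpha(T)=1$ and $u_x(T,\cdot)=\tanh$. Hence
\begin{equation}\label{eq:backward}
 u_{xx}(t,x)+\alpha(t)u_x(t,x)^2
 =1-\int_{(t,T]}\E_{t,x}\bigl[u_x(r,X_r)^2\bigr]\,\nu(\mathrm dr).
\end{equation}

Let $0\le x<x'$. Run solutions $X$ and $X'$ from $x$ and $x'$ with the same
Brownian motion until the first time $\theta$ at which $X=-X'$, and set $X=-X'$
from then on. Because the drift is odd, $X$ still solves the equation, with the
Brownian motion reflected at $\theta$. Before $\theta$ we have $-X'<X\le X'$, by
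pathwise uniqueness. Thus $|X|\le|X'|$ at all times. Since $u_x(r,\cdot)^2$ is
an increasing function of the absolute value of its argument,
\eqref{eq:backward} is nonincreasing in $x\ge0$. Differentiating in $x$
finishes the proof.
\end{proof}

\section{The forward inequality}\label{s:forward}

We next prove the second half of \eqref{eq:two}.

\begin{proposition}\label{prop:forward}
Let $0<t\le T$ and $m=\nu([0,t))$. Then $X_t$ has the density
$p=\e^{mu(t,\cdot)}\phi$, where $\phi$ is smooth and even and $0<\phi\le g_t$.
For $x>0$, the function $w=-\phi'/\phi$ satisfies
\begin{equation}\label{eq:forward}
 w'\le\frac wx,\qquad \frac xt\le w\le\frac xt+1.
\end{equation}
\end{proposition}

Let $\mathcal K$ be the class of smooth, positive, even functions $f$ such that
$-f'(x)/(xf(x))$ is nonincreasing on $(0,\infty)$. Equivalently,
$y\mapsto\log f(\sqrt y)$ is convex on $(0,\infty)$. This class is closed under
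products and under pointwise convergence to a smooth positive limit. It contains
every $g_r$. It also contains $\e^{-au(r,\cdot)}$ for $a\ge0$, since
$u_x(r,x)/x$ is nonincreasing by Proposition~\ref{prop:backward}. The following
lemma is a standard total positivity argument; compare \cite{Karlin}.

\begin{lemma}\label{lem:convolution}
If $f\in\mathcal K$ and $f,f'$ are bounded, then $F=g_\tau*f\in\mathcal K$ for
every $\tau>0$.
\end{lemma}

\begin{proof}
The function $F$ is smooth, positive, and even. The functions $-F'$ and
$xF+\tau F'$ are the convolutions of $g_\tau$ with the odd functions $-f'(y)$
and $yf(y)$. For an odd function $k$,
\[
 (g_\tau*k)(x)=2g_\tau(x)\int_0^\infty\sinh(xy/\tau)\,\e^{-y^2/(2\tau)}k(y)\dd y.
\]
So for $x>0$ we have $xF+\tau F'>0$ and
\[
 R(x):=\frac{-F'(x)}{xF(x)+\tau F'(x)}
 =\int_0^\infty\frac{-f'(y)}{yf(y)}\,\pi_x(\mathrm dy),
\]
where $\pi_x$ is the probability measure proportional to
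$\sinh(xy/\tau)\e^{-y^2/(2\tau)}yf(y)\dd y$. The derivative $R'(x)$ is the
covariance under $\pi_x$ of the nonincreasing function $-f'(y)/(yf(y))$ and the
increasing function $(y/\tau)\coth(xy/\tau)$. Hence $R'\le0$. Finally,
$1+\tau R>0$ and $-F'/(xF)=R/(1+\tau R)$, which is an increasing function of $R$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:forward}]
The process $Y_r=u(r,W_r)$ satisfies
$\mathrm dY=u_x\dd W-\frac12\alpha u_x^2\dd r$. By Girsanov's theorem and an
integration by parts, the law of $(X_r)_{r\le t}$ has density
\[
 \exp\Bigl(\int_0^t\alpha\dd Y\Bigr)
 =\exp\Bigl(mY_t-\int_{[0,t)}Y_r\,\nu(\mathrm dr)\Bigr)
\]
with respect to Wiener measure. Conditioning on $W_t=x$ gives
$p=\e^{mu(t,\cdot)}\phi$ with
\begin{equation}\label{eq:bridge}
 \phi(x)=g_t(x)\,\E\exp\Bigl(-\int_{[0,t)}u\bigl(r,\tfrac rtx+Z_r\bigr)\,\nu(\mathrm dr)\Bigr),
\end{equation}
where $Z$ is a Brownian bridge from $0$ to $0$ on $[0,t]$. By
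Proposition~\ref{prop:regularity}, $\phi$ is even, $0<\phi\le g_t$, and we may
differentiate under the expectation. This shows that $\phi$ is smooth and that
$|w(x)-x/t|\le1$.

Keep $u$ fixed. Define $\phi_n$ by \eqref{eq:bridge} after moving the
$\nu$-mass $a_i$ of $[(i-1)t/n,it/n)$ to the midpoint $r_i$ of this interval,
for $1\le i\le n$. By path continuity and bounded convergence,
$\phi_n\to\phi$ pointwise. By the Markov property of $W$, the function $\phi_n$
is obtained from $g_{r_1}$ by multiplying by $\e^{-a_iu(r_i,\cdot)}$ and then
convolving with $g_{r_{i+1}-r_i}$, for $i=1,\dots,n$ in turn, where
$r_{n+1}=t$. Each operation keeps the function and its derivative bounded. So
$\phi_n\in\mathcal K$ by Lemma~\ref{lem:convolution}, and therefore
$\phi\in\mathcal K$. Thus $w(x)/x$ is nonincreasing, which gives $w'\le w/x$. It
tends to $1/t$ at infinity, which gives $w\ge x/t$.
\end{proof}

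\section{The convexity property}\label{s:convexity}

We now combine the two inequalities.

\begin{proposition}\label{prop:convexity}
For every $t\in(0,T]$ we have $J(t)>0$. Consequently, $\Gamma'$ is strictly
convex on every open interval where $\alpha$ is constant.
\end{proposition}

Fix $t$, and let $m,p,w$ be as in Proposition~\ref{prop:forward}. In the rest of
this section, functions are evaluated at time $t$ and primes denote derivatives
in $x$. If $m=0$, then $J(t)=\E A_t^2$. This is positive, because $p>0$ and the
bounded nonconstant function $u_x$ is not a polynomial. So assume that $m>0$.
For $x>0$, set
\[
 b=mu_x,\qquad c=mu_{xx},\qquad z=-\frac{u_{xxx}}{2u_{xx}},\qquad
 v=w-b=-\frac{p'}p,\qquad \omega=p\,u_{xx}^2.
\]
These functions satisfy
\begin{equation}\label{eq:rules}
 b'=c,\qquad c'=-2cz,\qquad \omega'=-(v+4z)\omega.
\end{equation}
Propositions~\ref{prop:backward} and~\ref{prop:forward} give
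\begin{equation}\label{eq:shape}
 z\ge b\ge xc>0,\qquad w>0,\qquad w'\le w/x,
\end{equation}
where $b\ge xc$ holds because $b$ is concave and vanishes at $0$. Since
$u_{xxxx}=-2u_{xx}(z'-2z^2)$ and the integrand of $J$ is even,
\begin{equation}\label{eq:J-weighted}
 \frac{J(t)}8=\int_0^\infty\Bigl[(z'-2z^2)^2-12cz^2+\frac32c^2\Bigr]\omega\dd x.
\end{equation}
Each of the three terms is a bounded multiple of $p$. Note also that $p$ has
Gaussian tails, since $\phi\le g_t$ and $|u_x|\le1$, and that $v=O(x)$ at
infinity.

The first lemma is the Hardy inequality.

\begin{lemma}\label{lem:hardy}
With $\psi=w+7b$, we have
\[
 \int_0^\infty(z'-2z^2)^2\,\omega\dd x
 \ge\int_0^\infty cz^3\Bigl(\frac8{3b}+\frac{14}\psi\Bigr)\omega\dd x.
\]
\end{lemma}

\begin{proof}
Let $h$ be any smooth function on $(0,\infty)$, and put $G=hz^2-\frac89z^3$. By
\eqref{eq:rules}, $(\omega G)'/\omega=G'-(v+4z)G$. Expanding both sides, one
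finds
\begin{equation}\label{eq:square}
 (z'-2z^2)^2-\frac{(\omega G)'}\omega=\Bigl(z'-\frac23z^2-hz\Bigr)^2+z^2H,
 \qquad H=\frac83z\Bigl(h-\frac v3\Bigr)+h(v-h)-h'.
\end{equation}
We choose
\[
 h=\frac v3+\ell,\qquad \ell=\frac{w/x+7c}{w+7b}.
\]
The function $\ell$ is a weighted average of $1/x$ and $c/b$, so
$c/b\le\ell\le1/x$ by \eqref{eq:shape}. Differentiating $\ell\psi=w/x+7c$ gives
\begin{equation}\label{eq:riccati}
 -(\ell'+\ell^2)\psi=\Bigl(\frac wx-w'\Bigr)\Bigl(\frac1x-\ell\Bigr)+14cz\ge14cz.
\end{equation}
Using $v'=w'-c$ and then $v+8z=\psi+8(z-b)$, we compute
\begin{align*}
 H&=\frac29v^2+\frac13\ell(v+8z)-\frac13(w'-c)-(\ell'+\ell^2)\\
 &=\frac29v^2+\frac13\Bigl(\frac wx-w'\Bigr)+\frac83\bigl(c+\ell(z-b)\bigr)-(\ell'+\ell^2).
\end{align*}
The first two terms are nonnegative. The third is at least $8cz/(3b)$, because
$z\ge b$ and $\ell\ge c/b$. Together with \eqref{eq:riccati}, this gives
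\[
 H\ge cz\Bigl(\frac8{3b}+\frac{14}\psi\Bigr).
\]

The lemma follows by integrating \eqref{eq:square} against $\omega$, once we know
that $\omega G$ tends to zero at both ends of $(0,\infty)$. As $x\downarrow0$,
we have $z=O(x)$ and $h=O(1/x)$, so $\omega G\to0$. As $x\to\infty$, we have
$h=O(x)$ and
\[
 \omega G=p\Bigl(\frac{hu_{xxx}^2}4+\frac{u_{xxx}^3}{9u_{xx}}\Bigr).
\]
Let $K=\sup|u_{xxxx}|$. By Taylor's formula and the positivity of $u_{xx}$, the
quadratic $u_{xx}+yu_{xxx}+Ky^2/2$ is nonnegative for all $y\in\R$. Hence
$u_{xxx}^2\le2Ku_{xx}$, and $\omega G=O(xp)\to0$.
\end{proof}

\begin{remark}
In \eqref{eq:square}, the coefficient $8/9$ removes the $z^4$ term from $z^2H$,
and the part $v/3$ of $h$ removes the $vz^3$ term. This leaves the unfavorable
term $-w'z^2/3$, which $\ell$ absorbs. The constant $7$ is the largest one for
which $z\ge b$ implies $v+8z\ge\psi$.
\end{remark}

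The second lemma is elementary.

\begin{lemma}\label{lem:Theta}
For $\zeta\ge1$ and $\eta\ge7$,
\[
 \Theta(\zeta,\eta):=\frac83\zeta^3+\frac{14\zeta^3}\eta-12\zeta^2+9\zeta+\frac32\eta-12>0.
\]
\end{lemma}

\begin{proof}
If $\zeta\le3/2$, then $\partial_\eta\Theta=\frac32-14\zeta^3/\eta^2>0$, so we
may take $\eta=7$. With $y=\zeta-1\ge0$,
\[
 6\,\Theta(\zeta,7)=28y^3+3y^2+(1-3y)^2>0.
\]
If $\zeta\ge3/2$, write
\[
 \Theta=\frac13(2\zeta-3)^3+\Bigl(\frac{14\zeta^3}\eta+\frac32\eta\Bigr)-(9\zeta+3).
\]
The first term is nonnegative. By the inequality of arithmetic and geometric
means, the second is at least $2\sqrt{21\zeta^3}>11\zeta\ge9\zeta+3$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:convexity}]
By \eqref{eq:rules}, $(\omega bc)'=\bigl(c^2-bc(v+6z)\bigr)\omega$. The function
$\omega bc$ vanishes at $0$ and at infinity, and $v=\psi-8b$. Therefore
\[
 \int_0^\infty c^2\omega\dd x=\int_0^\infty bc\,(\psi-8b+6z)\,\omega\dd x.
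\]
Substituting this identity and Lemma~\ref{lem:hardy} into \eqref{eq:J-weighted}
gives
\[
 \frac{J(t)}8\ge\int_0^\infty b^2c\;\Theta\Bigl(\frac zb,\frac\psi b\Bigr)\,\omega\dd x.
\]
By \eqref{eq:shape}, $z/b\ge1$ and $\psi/b\ge7$, so the integrand is positive by
Lemma~\ref{lem:Theta}. The second assertion follows because $\Gamma'''=J$ where
$\alpha$ is constant.
\end{proof}

\section{Proof of the main results}\label{s:proof}

From now on, $\beta>1$ and $\mu=\mu_\beta$. Let $t_*=\max\supp\nu$. At $t=t_*$,
the identity \eqref{eq:backward} reads $u_{xx}+u_x^2=1$. Since $u_x(t_*,0)=0$,
it follows that
\begin{equation}\label{eq:tanh}
 u_x(t_*,x)=\tanh x.
\end{equation}

\begin{proposition}\label{prop:support}
We have $0<t_*<T$ and $\supp\nu=[0,t_*]$.
\end{proposition}

\begin{proof}
We use Proposition~\ref{prop:optimality} throughout. If $t_*=0$, then
\eqref{eq:tanh} gives $\Gamma'(0)=1>1/T$, which is not allowed. Also
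$t_*/T=\Gamma(t_*)=\E\tanh^2X_{t_*}<1$.

Suppose that $t_0=\min\supp\nu$ is positive. On $(0,t_0)$ we have $\alpha=0$, so
$\Gamma''=\mathcal A\ge0$ and $\Gamma'''>0$. Then $\Gamma'$ is strictly
increasing on $[0,t_0]$, and we reach the contradiction
$t_0/T=\Gamma(t_0)<t_0\Gamma'(t_0)\le t_0/T$. Hence $0\in\supp\nu$.

Suppose finally that $t_1<t_2$ lie in $\supp\nu$ and that $\nu((t_1,t_2))=0$.
The function $\Gamma'$ is continuous on $[t_1,t_2]$, at most $1/T$ at the
endpoints, and strictly convex by Proposition~\ref{prop:convexity}. So
$\Gamma'<1/T$ on $(t_1,t_2)$. This is incompatible with
$\Gamma(t_2)-\Gamma(t_1)=(t_2-t_1)/T$.
\end{proof}

\begin{lemma}\label{lem:smooth}
The function $\bar\alpha=\mathcal A/(2\mathcal B)$ belongs to
$C^\infty([0,t_*])$, vanishes at $0$, and equals $\alpha$ on $[0,t_*)$.
\end{lemma}

\begin{proof}
By Propositions~\ref{prop:optimality} and~\ref{prop:support}, $\Gamma'$ is
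constant on $[0,t_*]$. So \eqref{eq:moments} gives $\alpha=\bar\alpha$ almost
everywhere there. As $\bar\alpha$ is continuous and $\alpha$ is right
continuous, they agree on all of $[0,t_*)$. Further, $\bar\alpha(0)=0$ because
$D_0=u_{xxx}(0,0)=0$.

Suppose that all moments are in $C^k([0,t_*])$, as is the case for $k=0$. Then
so is $\bar\alpha$, since $\mathcal B>0$. By \eqref{eq:closure}, with
$\bar\alpha$ in place of $\alpha$, all moments are then in $C^{k+1}([0,t_*])$.
Induction on $k$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:atom}]
Let $m=\nu([0,t_*))=\bar\alpha(t_*)$, and define
\[
 q_\beta=t_*/T,\qquad \rho_\beta(s)=T\bar\alpha'(Ts),\qquad c_\beta=1-m.
\]
By Proposition~\ref{prop:support} and Lemma~\ref{lem:smooth}, we have
$q_\beta\in(0,1)$ and $\supp\mu_\beta=[0,q_\beta]$. The restriction of
$\mu_\beta$ to $[0,q_\beta)$ has the nonnegative density
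$\rho_\beta\in C^\infty([0,q_\beta])$, and the remaining mass $c_\beta$ sits at
$q_\beta$. Since $0\in\supp\nu$ and $t_*>0$, we have $m>0$, that is,
$c_\beta<1$.

It remains to bound $m$ from above. All quantities below are taken at time
$t_*$. By \eqref{eq:tanh}, $M=\tanh X$, $C=1-M^2$, and $D=-2MC$. The identity
$\mathcal A=2m\mathcal B$ becomes
\begin{equation}\label{eq:top}
 m\,\E C^3=2\,\E[M^2C^2].
\end{equation}
Integrate $(u_xu_{xx}^2)_x=u_{xx}^3-4u_x^2u_{xx}^2$ by parts against the density
$p$, for which $-p'/p=w-mu_x$. By \eqref{eq:forward} and symmetry,
$w(x)\tanh x\ge t_*^{-1}\tanh^2x$ on $\R$. Hence
\[
 \E C^3-4\,\E[M^2C^2]=\E\bigl[MC^2(w(X)-mM)\bigr]
 \ge\Bigl(\frac1{t_*}-m\Bigr)\E[M^2C^2].
\]
Multiplying by $m$ and using \eqref{eq:top}, we obtain
$m(4-m+1/t_*)\le2$. Since $t_*=\beta^2q_\beta$, this is the first inequality of
Theorem~\ref{thm:atom}. As $0<m\le1$, it implies $m(4-m)<2$ and $m<2t_*$, and
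the former means that $m<2-\sqrt2$. Thus
$c_\beta>\max\{\sqrt2-1,\,1-2\beta^2q_\beta\}>0$, and both theorems are proved.
\end{proof}

\begin{remark}
Differentiating $\mathcal A=2\bar\alpha\mathcal B$ gives
$\bar\alpha'=J/(2\mathcal B)$ on $(0,t_*)$. So Proposition~\ref{prop:convexity}
also shows that $\rho_\beta>0$ on $(0,q_\beta)$. The same relation is used in
\cite{OpenAI,LopattoField} to prove positivity of the density at zero
temperature and in a field.
\end{remark}

\end{document}
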